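\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={5.8in,8.4in}]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{teo}[lem]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}

\title{The expansive factor of a geodesic flow without conjugate points acts on the unit tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a compact manifold without conjugate points and with visibility universal covering, for instance a surface of genus greater than one. Collapsing the strips of bi-asymptotic orbits gives an expansive time-preserving factor of the geodesic flow. We prove that the phase space of this factor is homeomorphic to $T_1M$ and that the factor map is a uniform limit of homeomorphisms. For surfaces, the factor is a continuous time change of a hyperbolic geodesic flow, and it is conjugate to a $C^2$ Anosov flow only when the geodesic flow is already Anosov. As an application, an Anosov surface is determined by its marked length spectrum among all metrics without conjugate points.
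\end{abstract}

\section{Introduction}

Morse \cite{morse} proved that the minimizing geodesics of a compact higher genus surface are shadowed by hyperbolic geodesics. Gromov \cite{gromov3} and Ghys \cite{ghys} turned this shadowing into a semi-conjugacy which reparametrizes the orbits. To keep the time parameter, Gelfert and Ruggiero collapsed each strip of bi-asymptotic orbits to a single orbit. They obtained an expansive flow on a compact $3$-manifold for surfaces without focal points \cite{gr19}, and later for surfaces without conjugate points having continuous Green bundles \cite{gr23}. Mamani \cite{mam} removed the hypothesis on Green bundles but lost the manifold structure: his quotient is a compact metric space of dimension at least two, and he left open whether the dimension is three. Mamani and Ruggiero \cite{mr23} extended the construction to $n$-manifolds with visibility universal covering. They proved that the quotient has dimension at least $n-1$, and that it is a manifold if Green bundles are continuous and there is a hyperbolic closed geodesic. Our first theorem identifies the quotient without these extra hypotheses.

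\begin{teo}\label{main1}
Let $M$ be a compact $n$-manifold without conjugate points and with visibility universal covering. Let $\phi_t$ be its geodesic flow, $\chi:T_1M\to X$ the map collapsing the strips and $\psi_t$ the quotient flow. Then:
\begin{enumerate}
\item $X$ is a topological manifold of dimension $2n-1$, and $\chi$ is a uniform limit of homeomorphisms from $T_1M$ onto $X$.
\item If $M$ carries a metric $g_0$ of negative curvature, then $\psi_t$ is time-preserving conjugate to a time change of the geodesic flow of $g_0$ by a positive continuous function.
\end{enumerate}
In particular, a map homotopic to the identity is a time-preserving semi-conjugacy from $\phi_t$ to a flow on $T_1M$ which is expansive, topologically mixing and has a local product structure.
\end{teo}

Both items apply to every compact surface without conjugate points of genus greater than one. The strongest conclusion one could hope for is that the factor is a genuine Anosov flow in a suitable smooth structure. For surfaces we decide exactly when this happens.

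\begin{teo}\label{main2}
Let $M$ be a compact surface without conjugate points of genus greater than one. Then $\psi_t$ is time-preserving conjugate to the Anosov flow of a $C^2$ vector field on a compact $3$-manifold if and only if $\phi_t$ is Anosov.
\end{teo}

The Anosov flow in the statement is not assumed to be contact or volume preserving. In particular, the time change of Theorem \ref{main1} cannot be of class $C^2$ unless $\phi_t$ is Anosov. Theorem \ref{main2} has the following application.

\begin{teo}\label{mls}
Let $g_0$ be a metric with Anosov geodesic flow on a compact oriented surface, and let $g$ be a metric without conjugate points having the same marked length spectrum. Then $g$ and $g_0$ are isometric by a diffeomorphism isotopic to the identity.
\end{teo}

Guillarmou, Lefeuvre and Paternain \cite{glp} proved this when both metrics are Anosov. Our contribution is to show that $g$ is Anosov, after which we apply their theorem. When $g_0$ has non-positive curvature, rigidity among metrics without conjugate points is due to Croke, Fathi and Feldman \cite{cff}, following Otal \cite{otal90} and Croke \cite{croke}. See also \cite{cs} for recent work on the marked length spectrum and the area of Anosov surfaces.

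We comment on the proofs. In \cite{gr19,gr23,mam,mr23} the quotient is studied through local cross sections. We use instead the Hopf coordinates, given by two endpoints and a Busemann function. They are classical, and they underlie Gromov's flow space \cite{gromov87} and the treatment of strips in \cite{ricks,ckw}. They show at once that $X$ is a manifold. A Morse-theoretic argument on horospheres shows that the fibers of $\chi$ are cell-like, so that Siebenmann's approximation theorem applies. Item 2 uses the averaging device of \cite{gromov3,ghys}. The expansivity, mixing and local product structure of $\psi_t$ are due to \cite{mam,mr23}; we include short proofs because we need the strong stable and unstable sets explicitly.

Theorem \ref{main2} takes more work. As in \cite{otal90,otal92}, the Liouville measure is controlled by the cross ratio, which is the temporal distance of $\psi_t$. If $\psi_t$ is smooth and Anosov, the temporal distance decays at least as fast as the weaker of the two Lyapunov exponents; a related phenomenon is used in \cite{glr}. This forces the image of the Liouville measure to be a combination of two Gibbs measures, which in turn bounds the growth of all Jacobi fields. A bounded Jacobi field then produces dynamical balls whose volume is too large for a Gibbs measure.

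Some questions remain. We do not know whether Theorem \ref{main2} holds in higher dimensions. Replacing visibility by Gromov hyperbolicity of $\pi_1(M)$ runs into the open problem of divergence of geodesic rays \cite{kni25}. For surfaces, the vectors with trivial strip are dense \cite{mr24}, but we do not prove that they have full Liouville measure.

Section 2 collects the results that we quote. Section 3 introduces the coordinates on the quotient. Sections 4 and 5 treat its topology and its dynamics and prove Theorem \ref{main1}. Theorem \ref{main2} is proved in Section 6 and Theorem \ref{mls} in Section 7.

\section{Preliminaries}

\subsection{Compact manifolds without conjugate points}

Throughout, $(M,g)$ is a $C^\infty$ compact connected Riemannian manifold without boundary and without conjugate points, of dimension $n\geq2$. Surfaces are oriented. The universal covering $\tM$ is contractible, any two of its points are joined by a unique geodesic segment $[x,y]$, and the deck group $\Gamma$ is torsion free. We fix $o\in\tM$. We write $P:T_1\tM\to\tM$ for the projection, $\gamma_\theta$ for the geodesic with initial vector $\theta$, and $\phi_t$ for the geodesic flow of both $M$ and $\tM$. The notation $A\lesssim B$ means $A\leq CB$ with $C$ independent of the points and times involved, and $A\asymp B$ means $A\lesssim B\lesssim A$.

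\begin{teo}[\cite{eber73}]\label{eber}
The flow $\phi_t$ is Anosov if and only if no nonzero orthogonal Jacobi field is bounded on $\R$.
\end{teo}

\subsection{Visibility manifolds and horospheres}

We say that $\tM$ is a visibility manifold if for every $\epsilon>0$ there is $R$ such that any geodesic segment at distance at least $R$ from a point subtends an angle less than $\epsilon$ at that point. This holds for surfaces of genus greater than one \cite{eber72}, and we assume it from now on. Let $\partial$ be the set of asymptote classes of rays, give $\tM\cup\partial$ the cone topology, and put $\theta^\pm=\gamma_\theta(\pm\infty)$.

\begin{teo}[\cite{eber72,eber73b,kni86,rug,ckw}; see also \cite{kni25}]\label{vis}
The following hold.
\begin{enumerate}
\item $\tM$ is Gromov hyperbolic and $\tM\cup\partial$ is its Gromov compactification. The map $\theta\mapsto(P\theta,\theta^+)$ is a homeomorphism $T_1\tM\to\tM\times\partial$, so $\partial$ is an $(n-1)$-sphere. The unit vector at $x\in\tM$ pointing to $z\in\tM\cup\partial$, $z\neq x$, is continuous in $(x,z)$.
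\item Distinct points $\xi,\eta\in\partial$ are joined by a geodesic. If $x_k\to\xi$ and $y_k\to\eta$ in $\tM\cup\partial$, then for large $k$ all geodesics joining $x_k$ to $y_k$ meet a fixed ball. Asymptotic rays satisfy $d(\gamma(t),\gamma'(t))\lesssim 1+d(\gamma(0),\gamma'(0))$ for $t\geq0$.
\item The limit $b_\eta(x)=\lim_{z\to\eta}\,(d(x,z)-d(o,z))$ exists locally uniformly in $x$ and is continuous in $(\eta,x)$. The vector $-\nabla b_\eta(x)$ is the unit vector pointing to $\eta$, and $\nabla b_\eta$ is Lipschitz with a uniform constant.
\item The geodesic flow of $M$ is topologically mixing.
\end{enumerate}
\end{teo}

The stable and unstable horospherical leaves of $\theta\in T_1\tM$ are
\[ \cF^s(\theta)=\{\vartheta:\vartheta^+=\theta^+,\ b_{\theta^+}(P\vartheta)=b_{\theta^+}(P\theta)\},\]
\[ \cF^u(\theta)=\{\vartheta:\vartheta^-=\theta^-,\ b_{\theta^-}(P\vartheta)=b_{\theta^-}(P\theta)\}, \]
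and the class of $\theta$ is $\cI(\theta)=\cF^s(\theta)\cap\cF^u(\theta)$. Let $\tX$ be the space of classes with the quotient topology and $X=\Gamma\backslash\tX$. The quotient map $\chi:T_1M\to X$ and the flow $\psi_t$ defined by $\psi_t\circ\chi=\chi\circ\phi_t$ are those of \cite{gr19,mam,mr23}.

\subsection{Cell-like maps}

A compact subset of a manifold is cell-like if it can be contracted to a point inside each of its neighborhoods. This property depends only on the homeomorphism type of the set \cite{lacher}.

\begin{teo}[\cite{sieb,arm}]\label{sieb}
Let $f$ be a continuous surjection between closed topological manifolds of the same dimension $m\neq4$. If all fibers of $f$ are cell-like, then $f$ is a uniform limit of homeomorphisms.
\end{teo}

For $m=3$ the original statement excludes fake $3$-cells, which do not exist by the Poincar\'e conjecture.

\subsection{Dynamical and ergodic properties of flows}

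Let $\psi_t$ be a continuous flow on a compact metric space $(X,d_X)$. It is expansive if for every $\epsilon>0$ there is $\delta>0$ with the following property: if $\rho:\R\to\R$ is continuous, $\rho(0)=0$ and $d_X(\psi_tx,\psi_{\rho(t)}y)\leq\delta$ for all $t$, then $y=\psi_\tau x$ with $|\tau|\leq\epsilon$.

Let $W^{ss}_\epsilon(x)$ be the set of $y$ such that $d_X(\psi_tx,\psi_ty)$ is at most $\epsilon$ for $t\geq0$ and tends to $0$ as $t\to\infty$. Define $W^{uu}_\epsilon(x)$ by reversing time. The flow has a local product structure if for every small $\epsilon$ and all sufficiently close $x,y$ there is a unique $\tau\in[-\epsilon,\epsilon]$ with $W^{ss}_\epsilon(x)\cap W^{uu}_\epsilon(\psi_\tau y)\neq\emptyset$. The dynamical balls are
\[ B(x,r,T)=\{y:d_X(\psi_tx,\psi_ty)<r\text{ for }0\leq t\leq T\}. \]

\begin{teo}[\cite{br,fh}]\label{srb}
Let $\psi_t$ be a transitive Anosov flow of a $C^2$ vector field on a compact $3$-manifold. There are positive H\"older functions $u^+,u^-$ such that for $t\geq0$
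\[ \|D\psi_t|_{E^u(x)}\|\asymp e^{\int_0^tu^+(\psi_sx)ds},\qquad \|D\psi_t|_{E^s(x)}\|\asymp e^{-\int_0^tu^-(\psi_sx)ds}. \]
For each sign, every invariant probability $\nu$ satisfies $h_\nu(\psi_1)\leq\int u^\pm d\nu$, with equality for exactly one measure $\mu^\pm$. For every small $r$, with constants depending on $r$,
\[ \mu^\pm(B(x,r,T))\asymp e^{-\int_0^Tu^\pm(\psi_sx)ds}. \]
\end{teo}

Here $u^\pm$ are the usual expansion and contraction rates, averaged over a long time to make them positive. We also use Pesin's stable manifold theorem \cite{bp} and the following two results.

\begin{teo}[\cite{bk}]\label{bk}
If $\nu$ is a non-atomic invariant probability of finite entropy, then
\[ h_\nu(\psi_1)=\int\lim_{r\to0}\liminf_{T\to\infty}-\tfrac1T\log\nu(B(x,r,T))\,d\nu(x). \]
\end{teo}

\begin{teo}[\cite{sch}]\label{sch}
Let $a_t$ be a continuous subadditive cocycle over a flow on a compact metric space. If $\lim_{t\to\infty}\frac1t\int a_t\,d\mu\leq0$ for every ergodic $\mu$, then for every $\epsilon>0$ there is $C$ such that $a_t\leq\epsilon t+C$ everywhere, for all $t\geq0$.
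\end{teo}

\section{The quotient flow}

Let $\partial^2$ be the set of pairs of distinct points of $\partial$. For $(\xi,\eta)\in\partial^2$ put
\[ \beta(\xi,\eta)=\inf_{\tM}\,(b_\xi+b_\eta),\qquad F_{\xi\eta}=b_\xi+b_\eta-\beta(\xi,\eta). \]

\begin{lem}\label{beta}
Let $(\xi,\eta)\in\partial^2$.
\begin{enumerate}
\item The zeros of $F_{\xi\eta}$ and its critical points are exactly the points lying on geodesics from $\xi$ to $\eta$. If $\gamma$ is such a geodesic, then $0\leq F_{\xi\eta}(x)\lesssim d(x,\gamma)^2$.
\item $d(x,y)-d(o,x)-d(o,y)\to\beta(\xi,\eta)$ as $x\to\xi$ and $y\to\eta$. In particular $\beta$ is continuous.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{vis}(3), $x$ is a critical point of $b_\xi+b_\eta$ exactly when it lies on a geodesic $\gamma$ from $\xi$ to $\eta$. If $x=\gamma(0)$, then for every $z$
\[ d(\gamma(-t),z)+d(z,\gamma(t))\geq2t=d(\gamma(-t),x)+d(x,\gamma(t)). \]
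Subtracting $d(o,\gamma(-t))+d(o,\gamma(t))$ and letting $t\to\infty$ shows that $x$ is a minimum point. Conversely, minimum points are critical. The quadratic bound holds because $\nabla F_{\xi\eta}$ is uniformly Lipschitz and vanishes on $\gamma$.

For item 2, let $x_k\to\xi$ and $y_k\to\eta$, and choose $z_k\in[x_k,y_k]$ in a fixed ball. Along a subsequence, $z_k$ converges to a point $z$, which lies on a geodesic from $\xi$ to $\eta$ by Theorem \ref{vis}(1). Since $d(x_k,y_k)=d(x_k,z_k)+d(z_k,y_k)$, the expression in the statement tends to $b_\xi(z)+b_\eta(z)=\beta(\xi,\eta)$.
\end{proof}

Define the Hopf map
\[ H:T_1\tM\to\partial^2\times\R,\qquad H(\theta)=(\theta^-,\theta^+,-b_{\theta^+}(P\theta)). \]
For $\alpha\in\Gamma$ we have $b_{\alpha\eta}(\alpha x)=b_\eta(x)-b_\eta(\alpha^{-1}o)$. Hence $H$ intertwines the geodesic flow and the action of $\Gamma$ with
\begin{equation}\label{action}
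\psi_t(\xi,\eta,s)=(\xi,\eta,s+t),\qquad \alpha(\xi,\eta,s)=(\alpha\xi,\alpha\eta,s+b_\eta(\alpha^{-1}o)).
\end{equation}

\begin{pro}\label{hopf}
The map $H$ is proper and induces a homeomorphism $\tX\to\partial^2\times\R$. The action of $\Gamma$ on $\tX$ is free, proper and cocompact. In particular $X$ is a closed topological manifold of dimension $2n-1$.
\end{pro}
\begin{proof}
By Theorem \ref{vis}, $H$ is continuous and surjective. If $H(\theta)=(\xi,\eta,s)$, Lemma \ref{beta} gives
\begin{equation}\label{back}
b_\eta(P\theta)=-s,\qquad b_\xi(P\theta)=s+\beta(\xi,\eta).
\end{equation}
So the fibers of $H$ are exactly the classes.

Suppose that $H(\theta_k)$ converges. By Theorem \ref{vis}(2) there are times $t_k$ such that $\phi_{t_k}\theta_k$ stays in a compact set. The last coordinates of $H(\theta_k)$ and $H(\phi_{t_k}\theta_k)$ are bounded and differ by $t_k$. Thus $t_k$ is bounded and $\theta_k$ stays in a compact set. Hence $H$ is proper, and a proper surjection between manifolds is a quotient map.

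Since $H$ is proper, surjective and equivariant, the action on $\partial^2\times\R$ is proper and cocompact. Its stabilizers are finite, hence trivial. Finally, $\partial^2$ is open in $S^{n-1}\times S^{n-1}$.
\end{proof}

From now on we identify $\tX$ with $\partial^2\times\R$.

\section{Topological properties of the quotient flow}

\begin{lem}\label{cell}
Every fiber of $\chi$ is cell-like. In particular every class is connected.
\end{lem}
\begin{proof}
Since $\Gamma$ acts freely on $\tX$, a fiber of $\chi$ is homeomorphic to a class $H^{-1}(\xi,\eta,s)$. By Lemma \ref{beta}, $P$ maps this class homeomorphically onto the zero set $Z$ of $F=F_{\xi\eta}$ in the horosphere $\Sigma=\{b_\eta=-s\}$. This horosphere is a $C^1$ hypersurface. It is a retract of $\tM$ along the geodesics ending at $\eta$, so it is contractible.

We claim that $F|_\Sigma$ is proper. If $x_k\to\zeta\in\partial$ and $\zeta\neq\eta$, the rays from $x_k$ to $\eta$ meet a fixed ball $B(o,R)$, whence $b_\eta(x_k)\geq d(o,x_k)-2R\to\infty$. So a divergent sequence in $\Sigma$ converges to $\eta$. As $\eta\neq\xi$, the same estimate shows that $b_\xi\to\infty$ along it, proving the claim.

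The vector field
\[ V=\nabla b_\xi-\langle\nabla b_\xi,\nabla b_\eta\rangle\nabla b_\eta \]
is locally Lipschitz and satisfies $db_\eta(V)=0$ and $dF(V)=|V|^2$. It vanishes only where $\nabla b_\xi=\pm\nabla b_\eta$. The sign $+$ is impossible because $\xi\neq\eta$, and on $\Sigma$ the sign $-$ occurs only on $Z$. Thus the flow of $-V/|V|^2$ on $\Sigma\setminus Z$ decreases $F$ at unit speed. By properness, it retracts $\Sigma$ onto the compact set $\Sigma_\epsilon=\Sigma\cap\{F\leq\epsilon\}$ for each $\epsilon>0$. Therefore $\Sigma_\epsilon$ is contractible. Every neighborhood of $Z$ in $\Sigma$ contains some $\Sigma_\epsilon$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, item 1]
By Proposition \ref{hopf} and Lemma \ref{cell}, $\chi$ is a surjection with cell-like fibers between closed manifolds of the odd dimension $2n-1$. Theorem \ref{sieb} applies.
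\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, item 2]
The lifts of $g$ and $g_0$ are bi-Lipschitz equivalent. So they have the same boundary $\partial$, and by the Morse lemma every $g_0$-geodesic is within a uniform Hausdorff distance $R$ of a $g$-geodesic with the same endpoints. Let $\phi^0_t$ be the geodesic flow of $g_0$. For a $g_0$-unit vector $v$ of $\tM$ put $\sigma(v)=-b_{v^+}(Pv)$, where $b$ is still the Busemann function of $g$.

A Busemann function $b_\eta$ is $1$-Lipschitz and decreases at unit speed along $g$-geodesics ending at $\eta$. Hence for some $c>0$
\[ |\sigma(\phi^0_Lv)-\sigma(v)|\geq cL-4R\qquad\text{for all }L\geq0. \]
The difference inside the absolute value is continuous in $L$ and tends to $+\infty$. So it is positive for $L>4R/c$. Fix such an $L$ and define
\[ \Phi(v)=\Big(v^-,\,v^+,\,\frac1L\int_0^L\sigma(\phi^0_tv)\,dt\Big)\in\tX. \]
This map is continuous, and it is equivariant by \eqref{action}. The derivative of its last coordinate along $\phi^0_t$ is
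\[ f(v)=\frac{\sigma(\phi^0_Lv)-\sigma(v)}{L}, \]
a positive, continuous and $\Gamma$-invariant function. Each pair in $\partial^2$ is joined by exactly one $g_0$-geodesic, so $\Phi$ is bijective. By invariance of domain it is a homeomorphism. It conjugates to $\psi_t$ the flow which runs along the orbits of $\phi^0_t$ with speed $1/f$.
\end{proof}

\section{Topological dynamics of the quotient flow}

Fix a $\Gamma$-invariant metric $d_X$ inducing the topology of $\tX$, and use the same symbol for the quotient metric on $X$. By Proposition \ref{hopf}, for small $r_0$ the covering $\tX\to X$ is an isometry on $r_0$-balls, and the pairs at distance at most $r_0$ form a compact set modulo $\Gamma$. Since $H$ is proper,
\begin{equation}\label{coarse}
d_X(H\theta,H\vartheta)\leq r_0\quad\Longrightarrow\quad d(P\theta,P\vartheta)\lesssim1.
\end{equation}
By \eqref{back}, the images of the horospherical leaves through $x=(\xi,\eta,s)$ are
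\[ W^s(x)=\{(\xi',\eta,s):\xi'\neq\eta\},\qquad W^u(x)=\{(\xi,\eta',s+\beta(\xi,\eta)-\beta(\xi,\eta')):\eta'\neq\xi\}. \]

\begin{lem}\label{contr}
For $x,y\in\tX$, we have $y\in W^s(x)$ if and only if $d_X(\psi_tx,\psi_ty)\to0$ as $t\to\infty$. The convergence is uniform when $y\in W^s(x)$ and $(x,y)$ ranges over a compact set modulo $\Gamma$. The same holds for $W^u$ as $t\to-\infty$.
\end{lem}
\begin{proof}
Let $y_k\in W^s(x_k)$ with $(x_k,y_k)$ in such a set, and let $t_k\to\infty$. Choose $\theta_k\in H^{-1}(x_k)$ and $\vartheta_k\in H^{-1}(y_k)$. Their geodesics remain at uniformly bounded distance for $t\geq0$, by Theorem \ref{vis}(2). After applying deck transformations and passing to a subsequence, $\phi_{t_k}\theta_k\to\theta$ and $\phi_{t_k}\vartheta_k\to\vartheta$. The limit geodesics are at bounded distance for all times, and $\vartheta\in\cF^s(\theta)$ by continuity. Thus $H\theta=H\vartheta$ and $d_X(\psi_{t_k}x_k,\psi_{t_k}y_k)\to0$. This proves the uniform convergence.

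Conversely, if $d_X(\psi_tx,\psi_ty)\to0$, then $x$ and $y$ have the same forward endpoint by \eqref{coarse}. So $y\in W^s(\psi_\tau x)$ for some $\tau$, and $d_X(\psi_tx,\psi_{t+\tau}x)\to0$. By cocompactness $\psi_\tau$ fixes a point of $\tX$, so $\tau=0$. The unstable case is symmetric.
\end{proof}

\begin{pro}[\cite{mam,mr23}]\label{dyn}
The flow $\psi_t$ on $X$ is expansive, topologically mixing and has a local product structure.
\end{pro}
\begin{proof}
Mixing passes from $\phi_t$ to its factors.

Suppose that $d_X(\psi_tx,\psi_{\rho(t)}y)\leq\delta$ for all $t$, with $\delta$ small. By continuity the same holds for suitable lifts to $\tX$. By \eqref{coarse} the lifts have the same endpoints, possibly in reverse order. The pairs with reversed endpoints, and the pairs $(z,\psi_\tau z)$ with $|\tau|\geq\epsilon$, form closed $\Gamma$-invariant sets disjoint from the diagonal. By cocompactness, these sets contain no pair at distance at most $\delta$ if $\delta$ is small enough. This proves expansivity.

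Let $x=(\xi,\eta,s)$ and $y=(\xi',\eta',s')$ with $\xi'\neq\eta$. The leaves $W^s(x)$ and $W^u(\psi_\tau y)$ meet exactly when
\[ \tau=s+\beta(\xi',\eta)-s'-\beta(\xi',\eta'), \]
and then they meet only at $z=(\xi',\eta,s)$. The pair $(\tau,z)$ is a continuous equivariant function of $(x,y)$, equal to $(0,x)$ on the diagonal. So $\tau$ is small and $z$ is close to $x$ when $x,y$ are close, uniformly. Lemma \ref{contr} and the continuity of the flow on bounded time intervals give $z\in W^{ss}_\epsilon(x)\cap W^{uu}_\epsilon(\psi_\tau y)$. For small $\epsilon$, any point of such an intersection in $X$ lifts to a point of $W^s(x)\cap W^u(\psi_\tau y)$, by Lemma \ref{contr}. So $\tau$ is unique.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main1}]
A homeomorphism $k:T_1M\to X$ close enough to $\chi$ is homotopic to $\chi$. Then $k^{-1}\circ\chi$ is homotopic to the identity and semi-conjugates $\phi_t$ to $k^{-1}\circ\psi_t\circ k$. This flow has the properties of Proposition \ref{dyn}.
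\end{proof}

\section{Smooth models of the quotient flow}

In this section $M$ is a surface of genus greater than one, so $\partial$ is a circle. We begin with a criterion for a class to be trivial.

\begin{lem}\label{triv}
Suppose that $\theta\in T_1\tM$ is an interior point of two embedded $C^1$ arcs with distinct tangent lines at $\theta$. Suppose that the distance between $\phi_t\theta$ and $\phi_t\vartheta$ tends to $0$ as $t\to+\infty$ for $\vartheta$ in the first arc, and as $t\to-\infty$ for $\vartheta$ in the second. Then the arcs are neighborhoods of $\theta$ in $\cF^s(\theta)$ and $\cF^u(\theta)$ respectively, and $\cI(\theta)=\{\theta\}$.
\end{lem}
\begin{proof}
The arcs are contained in the embedded curves $\cF^s(\theta)$ and $\cF^u(\theta)$, so they are neighborhoods of $\theta$ in them. Hence $\theta$ is isolated in $\cI(\theta)$, which is connected by Lemma \ref{cell}.
\end{proof}

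If $\phi_t$ is Anosov, the lemma applies at every point and $\chi$ is a homeomorphism. This proves one implication of Theorem \ref{main2}.

\subsection{Cross ratios and the Liouville measure}

Let $m$ be the Liouville probability on $T_1M$ and $\nu=\chi_*m$. The lift of $m$ to $T_1\tM$ is $\mathcal L\otimes dt$, where $\mathcal L$ is a measure on the space of oriented geodesics. Let $\bar\nu$ be the image of $\mathcal L$ in $\partial^2$. Then the lift of $\nu$ to $\tX$ is $\bar\nu\otimes ds$. The geodesics with a prescribed endpoint form a null set, since exactly one of them passes through each point of $\tM$.

The cross ratio of four distinct points of $\partial$ is
\[ [\xi,\xi',\eta,\eta']=\beta(\xi,\eta)+\beta(\xi',\eta')-\beta(\xi,\eta')-\beta(\xi',\eta). \]
It changes sign when $\eta$ and $\eta'$ are exchanged. The next lemma is Crofton's formula, used as in \cite{otal90,cff}.

\begin{lem}\label{crofton}
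Let $I,J\subset\partial$ be open arcs with disjoint closures, with endpoints $\xi,\xi'$ and $\eta,\eta'$ respectively. If $\{\xi,\eta\}$ separates $\xi'$ from $\eta'$, then $\bar\nu(I\times J)\lesssim[\xi,\xi',\eta,\eta']$.
\end{lem}
\begin{proof}
Take geodesics from $\xi$ to $\eta$ and from $\xi'$ to $\eta'$. They cross. Let $x,y$ tend to $\xi,\eta$ along the first one and $x',y'$ tend to $\xi',\eta'$ along the second one, so that $[x,y]$ meets $[x',y']$. Let $S_{pq}$ be the indicator function of the set of geodesics separating $p$ from $q$. Distinct geodesics meet at most once, so Crofton's formula gives $\int S_{pq}\,d\mathcal L=\kappa\,d(p,q)$ for a constant $\kappa>0$. Consider
\[ G=S_{xy}+S_{x'y'}-S_{xy'}-S_{x'y} \]
on geodesics avoiding the four points. It equals $2$ on those separating $\{x,y'\}$ from $\{x',y\}$. No geodesic separates $\{x,y\}$ from $\{x',y'\}$, since the two segments meet. In all other cases $G=0$. So $G\geq0$, and $G$ is eventually equal to $2$ on each geodesic from $I$ to $J$. Fatou's lemma and Lemma \ref{beta}(2) give $2\bar\nu(I\times J)\leq\kappa[\xi,\xi',\eta,\eta']$.
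\end{proof}

\subsection{The Gibbs property}

For the rest of the section we assume that $\psi_t$ is conjugate to the Anosov flow of a $C^2$ vector field. We use the conjugacy to give $X$ a smooth structure, and we take $d_X$ Riemannian. The flow is transitive, so Theorem \ref{srb} applies. By Lemma \ref{contr}, $W^s$ and $W^u$ are the lifts of its strong stable and unstable foliations.

Let $x=(\xi,\eta,s)\in\tX$, $T\geq0$, and let $\delta>0$ be small. A \emph{$(\delta,T)$-rectangle} at $x$ is given by two points: $x^s\in W^s(x)$ at leaf distance $\delta$ from $x$, and $x^u\in W^u(x)$ such that $\psi_Tx^u$ is at leaf distance $\delta$ from $\psi_Tx$. There are four such rectangles. Let $\xi'$ be the backward endpoint of $x^s$ and $\eta'$ the forward endpoint of $x^u$. The two leaf segments define open arcs $I$, from $\xi$ to $\xi'$, and $J$, from $\eta$ to $\eta'$, with disjoint closures. The fourth vertex is the point $y\in W^u(x^s)$ with endpoints $(\xi',\eta')$. The formulas for $W^s$ and $W^u$ give
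\[ \psi_\Delta y\in W^s(x^u),\qquad\text{where }\Delta=[\xi,\xi',\eta,\eta']. \]

By the local product structure there is $\delta'\geq\delta$, depending only on $\delta$ and tending to $0$ with it, which bounds $|\Delta|$, the leaf distance from $x^u$ to $\psi_\Delta y$, and the leaf distance from $\psi_Tx^s$ to $\psi_Ty$. For $0\leq t\leq T$ put
\[ A_t=\delta'e^{-\int_t^Tu^+(\psi_rx)dr},\qquad B_t=\delta'e^{-\int_0^tu^-(\psi_rx)dr}. \]
Since $u^\pm$ are H\"older, bounded distortion gives
\begin{equation}\label{sides}
\begin{aligned}
d_X(\psi_tx,\psi_tx^u)+d_X(\psi_tx^s,\psi_ty)&\lesssim A_t,\\
d_X(\psi_tx,\psi_tx^s)+d_X(\psi_tx^u,\psi_{t+\Delta}y)&\lesssim B_t,
\end{aligned}
\end{equation}
with constants independent of $\delta$.

\begin{lem}\label{balls}
For every small $\delta$ there is $r>0$ such that the following hold for all $x$ and $T$.
\begin{enumerate}
\item $\nu(B(x,r,T))\lesssim\sum\bar\nu(I\times J)$, where the sum runs over the four $(\delta,T)$-rectangles at $x$.
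\item For each of these rectangles there is a point $y'$ such that $\nu(B(y',r,T))\lesssim\bar\nu(I\times J)$ and the integrals of $u^\pm$ over $[0,T]$ along the orbits of $x$ and $y'$ differ by $O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
A small ball of $\tX$ meets each orbit in a set of bounded length. So the $\nu$-measure of a dynamical ball is at most a constant times the $\bar\nu$-measure of the projection of its lift to $\partial^2$. For $z$ near $x$, the point of $W^s(x)$ having the same backward endpoint as $z$ is a uniformly continuous function of $(x,z)$. The same holds at time $T$ for forward endpoints and $W^u(\psi_Tx)$.

Hence, for small $r$, the ball $B(x,r,T)$ projects into the closures of the four sets $I\times J$, whose boundaries are null. This gives item 1. For item 2, let $y'$ be the fourth vertex of the $(\delta/2,T)$-rectangle lying on the same sides of $x$. For small $r$ the ball $B(y',r,T)$ projects into $I\times J$. The integrals are compared by \eqref{sides} and H\"older continuity.
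\end{proof}

\begin{lem}\label{temporal}
If $\delta$ is small enough and $T$ is an integer, then
\[ |\Delta|\lesssim A_0+B_T+\sum_{k=0}^{T}A_kB_k. \]
\end{lem}
\begin{proof}
All constants in this proof are independent of $\delta$. In normal coordinates centered at $\psi_kx$, let $p_k,q_k,w_k$ be the coordinates of $\psi_kx^s,\psi_kx^u,\psi_ky$, and put $D_k=w_k-p_k-q_k$. By \eqref{sides}, $|p_k|\lesssim B_k$ and $|q_k|+|D_k|\lesssim A_k$. In these coordinates $\psi_1$ is a uniformly $C^2$ map $f$ with $f(0)=0$, so
\[ f(p+q+D)-f(p)-f(q)=Df(0)D+O\big(|p||q|+|D|(|p|+|q|+|D|)\big). \]
Therefore
\[ D_{k+1}=D\psi_1(D_k)+E_k,\qquad |E_k|\lesssim A_kB_k+(A_k+B_k)|D_k|. \]
At the initial time we have $|D_0|\lesssim A_0$. If $Z$ is the generator of the flow at $\psi_Tx$, the second line of \eqref{sides} gives
\begin{equation}\label{end}
D_T=-\Delta Z+O(B_T+\delta'|\Delta|).
\end{equation}
In particular the unstable component of $D_T$ is $O(B_T+\delta'|\Delta|)$.

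Forward iterates of $D\psi_1$ are bounded on the stable and flow directions, and backward iterates are bounded on the unstable direction. We solve the recursion forward from $k=0$ for the first two components and backward from $k=T$ for the third. Let $N=\max_k|D_k|$. Since $u^\pm$ are positive, $\sum_k(A_k+B_k)\lesssim\delta'$, and we obtain
\[ N\lesssim A_0+B_T+\sum_kA_kB_k+\delta'(N+|\Delta|). \]
By \eqref{end}, $|\Delta|\lesssim N+B_T+\delta'|\Delta|$. For small $\delta'$ the terms $\delta'N$ and $\delta'|\Delta|$ can be absorbed.
\end{proof}

\begin{pro}\label{gibbs}
There is a nonempty set $\cU\subset\{u^+,u^-\}$ such that for every small $r$, with constants depending on $r$,
\[ \nu(B(x,r,T))\asymp\sum_{u\in\cU}e^{-\int_0^Tu(\psi_tx)dt}. \]
\end{pro}
\begin{proof}
Let $x$ be a point where the forward Birkhoff averages $\lambda^\pm(x)$ of $u^\pm$ exist, and let $\lambda_*(x)$ be the smaller one. Uniformly in $0\leq k\leq T$,
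\[ A_kB_k\leq e^{-(T-k)\lambda^+(x)-k\lambda^-(x)+o(T)}\leq e^{-T\lambda_*(x)+o(T)}, \]
and $A_0,B_T$ satisfy the last bound as well. Lemmas \ref{balls}(1), \ref{crofton} and \ref{temporal} give $\nu(B(x,r,T))\leq e^{-T\lambda_*(x)+o(T)}$ for small $r$. By Theorem \ref{bk},
\[ h_\nu(\psi_1)\geq\int\lambda_*\,d\nu. \]
By Theorem \ref{srb}, each ergodic component $\nu'$ of $\nu$ has entropy at most $\min_\pm\int u^\pm d\nu'$, which is the $\nu'$-almost sure value of $\lambda_*$. The entropy of $\nu$ is the average of the entropies of its components, so equality holds for almost every component. Thus almost every component is $\mu^+$ or $\mu^-$, and $\nu$ is a convex combination of these two measures. Let $\cU$ consist of the functions $u^\pm$ whose measure $\mu^\pm$ has positive weight, and apply Theorem \ref{srb}.
\end{proof}

\subsection{Growth of Jacobi fields}

We regard the functions $u\in\cU$ also as functions on $T_1M$ and $T_1\tM$, by composing with $\chi$.

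\begin{lem}\label{exponent}
Let $\mu$ be an ergodic probability for $\phi_t$ with largest Lyapunov exponent $\lambda$. Then $\lambda\leq\int u\,d\mu$ for every $u\in\cU$.
\end{lem}
\begin{proof}
We may assume $\lambda>0$. The exponents of $\mu$ are then $\lambda,0,-\lambda$. Fix $\epsilon\in(0,\lambda)$. For an integer $C\geq1$, let $\Lambda_C$ be the set of $\theta\in T_1\tM$ for which there are $\theta^s\in\cF^s(\theta)$ to the left of $\gamma_\theta$ and $\theta^u\in\cF^u(\theta)$ to its right such that:
\begin{itemize}
\item $d(\gamma_\theta(t),\gamma_{\theta^s}(t))$ and $d(\gamma_\theta(-t),\gamma_{\theta^u}(-t))$ are at most $Ce^{-(\lambda-\epsilon)t}$ for all $t\geq0$;
\item $H\theta^s$ and $H\theta^u$ are at distance at least $1/C$ from $H\theta$.
\end{itemize}
These sets are closed and $\Gamma$-invariant. By the stable manifold theorem, almost every $\theta$ has local strong stable and unstable arcs, tangent to distinct Oseledets directions, along which orbits converge at rate $\lambda-\epsilon$. By Lemma \ref{triv} these arcs are neighborhoods of $\theta$ in its horospherical leaves, and $\cI(\theta)=\{\theta\}$. So almost every $\theta$ belongs to some $\Lambda_C$.

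By recurrence, we can choose $C$ and $\theta\in\Lambda_C$ such that $\phi_T\theta\in\Lambda_C$ for arbitrarily large $T$, and the Birkhoff averages of $u$ along $\theta$ converge to $\int u\,d\mu$. Fix such a $T$. Let $\theta^s$ be the stable point given at $\theta$, and let $\phi_T\theta^u$ be the unstable point given at $\phi_T\theta$. Put
\[ \xi=\theta^-,\qquad\eta=\theta^+,\qquad\xi'=(\theta^s)^-,\qquad\eta'=(\theta^u)^+. \]
Distinct asymptotic geodesics are disjoint. Since $\xi'\neq\xi$ and $\eta'\neq\eta$, the point $\xi'$ lies in the left component of $\partial\setminus\{\xi,\eta\}$ and $\eta'$ lies in the right one. Let $I$ be the arc from $\xi$ to $\xi'$ and $J$ the arc from $\eta$ to $\eta'$ inside these components. They contain the arcs of a $(\delta,T)$-rectangle at $H\theta$, for a small $\delta\leq1/C$ independent of $T$. By Proposition \ref{gibbs} and Lemmas \ref{balls}(2) and \ref{crofton},
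\[ e^{-\int_0^Tu(\phi_t\theta)dt}\lesssim\bar\nu(I\times J)\lesssim[\xi,\xi',\eta,\eta']. \]

Now let $z=\gamma_\theta(T/2)$. We have $\beta(\xi,\eta)=b_\xi(z)+b_\eta(z)$ and $\beta(\xi',\eta')\leq b_{\xi'}(z)+b_{\eta'}(z)$. Together with Lemma \ref{beta}(1), this gives
\[ [\xi,\xi',\eta,\eta']\leq F_{\xi'\eta}(z)+F_{\xi\eta'}(z)\lesssim d(z,\gamma_{\theta^s})^2+d(z,\gamma_{\theta^u})^2\lesssim e^{-(\lambda-\epsilon)T}. \]
Letting $T\to\infty$ yields $\int u\,d\mu\geq\lambda-\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

Let $K(t)$ be the curvature at $\gamma_\theta(t)$, and let $Y(t,s)$ be the matrix sending $(J(s),\dot J(s))$ to $(J(t),\dot J(t))$ for solutions of $\ddot J+KJ=0$. It has determinant one, so $\|Y(t,s)\|=\|Y(s,t)\|$. Lemma \ref{exponent} allows us to apply Theorem \ref{sch} to the cocycle $\log\|Y(t,0)\|-\int_0^tu(\phi_r\theta)dr$. For every $\epsilon>0$ and $u\in\cU$ we get, with a constant depending on $\epsilon$,
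\begin{equation}\label{growth}
\|Y(t,s)\|=\|Y(s,t)\|\lesssim e^{\int_s^t(u(\phi_r\theta)+\epsilon)dr}\qquad\text{for all }\theta\text{ and }s\leq t.
\end{equation}

\subsection{Absence of bounded Jacobi fields}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\phi_t$ is not Anosov. By Theorem \ref{eber} there is a nonzero bounded solution $J$ of $\ddot J+KJ=0$ along some geodesic $\gamma_\theta$. Since $\ddot J$ is bounded, so is $j=(J,\dot J)$. Let $e\in\R^2$ be a unit vector orthogonal to $j(0)$. Let $u_0>0$ be a lower bound for the functions in $\cU$, and fix $\epsilon=u_0/8$. For large $L$ define $T_+,T_->0$ by
\[ \min_{u\in\cU}\int_0^{T_+}(u(\phi_t\theta)+\epsilon)\,dt=\log L=\min_{u\in\cU}\int_{-T_-}^0(u(\phi_t\theta)+\epsilon)\,dt. \]
Then $T_\pm\leq(\log L)/u_0$. Fix a small $r$ and let $\mathcal B$ be the set of $\vartheta\in T_1M$ such that $d_X(\chi\phi_t\vartheta,\chi\phi_t\theta)<r$ for $-T_-\leq t\leq T_+$. By Proposition \ref{gibbs} and the invariance of $\nu$,
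\begin{equation}\label{upper}
m(\mathcal B)\lesssim L^{-2}e^{\epsilon(T_++T_-)}\leq L^{-7/4}.
\end{equation}
We show that $m(\mathcal B)\gtrsim L^{-3/2}$, which is a contradiction for large $L$.

In Fermi coordinates along $\gamma_\theta$ the metric is $G(t,x)^2dt^2+dx^2$, where $G=1-K(t)x^2/2+O(x^3)$ has uniformly bounded derivatives. A geodesic $C^1$-close to $\gamma_\theta$ is a graph $x(t)$ satisfying
\[ \ddot x=GG_x+\frac{G_t}{G}\dot x+2\frac{G_x}{G}\dot x^2=-K(t)x+O(|v|^2),\qquad v=(x,\dot x), \]
as long as $|v|$ is small. Let $c>0$ be a small constant independent of $L$, and consider the initial conditions
\begin{equation}\label{initial}
v(0)=p\,j(0)+q\,e,\qquad p^2\leq c/L,\qquad|q|\leq c/L.
\end{equation}
Write $v=pj+z$. Take $u\in\cU$ realizing the minimum that defines $T_+$, and put $w(t)=\exp\int_0^t(u(\phi_s\theta)+\epsilon)\,ds$. Then $w(T_+)=L$, $\int_0^{T_+}w^{-1}\lesssim1$ and $\int_0^{T_+}w\lesssim L$. Variation of constants and \eqref{growth} give, for $0\leq t\leq T_+$ and while $|v|$ remains small,
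\[ \frac{|z(t)|}{w(t)}\lesssim|q|+\int_0^t\frac{p^2+|z(s)|^2}{w(s)}\,ds. \]
Hence there is $C_1\geq1$, independent of $c$ and $L$, such that the bound $|z|\leq\kappa w/L$ on $[0,t]$ implies $|z(t)|\leq C_1(c+\kappa^2)w(t)/L$. Take $\kappa=3C_1c$, with $c$ so small that $\kappa^2\leq c$. The implied bound is then strictly better than the assumed one, which holds at $t=0$. By continuity the solution exists on $[0,T_+]$ and satisfies $|z|\leq3C_1c\,w/L$ there. The same argument applies on $[-T_-,0]$. Consequently
\[ \sup_{[-T_-,T_+]}|v|\lesssim c+L^{-1/2},\qquad\int_{-T_-}^{T_+}|v|^2\,dt\lesssim c^2+\frac{\log L}{L}. \]
Arc length along the graph differs from $t$ by $O(\int|v|^2dt)$. So the orbits given by \eqref{initial} stay as close as we wish to the orbit of $\theta$ on $[-T_-,T_+]$, with the same time parameter, once $c$ is small and $L$ is large.

Since $\chi$ is uniformly continuous, we can fix $c$ so that, for all large $L$, the set $\mathcal B$ contains the vectors \eqref{initial} and their images under $\phi_t$ for $0\leq t\leq c$. The set \eqref{initial} has area comparable to $L^{-3/2}$ in a smooth cross section of the flow. Thus $m(\mathcal B)\gtrsim L^{-3/2}$, contradicting \eqref{upper}.
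\end{proof}

\section{Marked length spectrum rigidity}

For $\alpha\in\Gamma\setminus\{1\}$, let $\ell(\alpha)=\min_xd(x,\alpha x)$. This is the length of the closed geodesics in the free homotopy class of $\alpha$, and $\ell$ is the marked length spectrum. The minimum is attained along an axis, which joins the repelling and attracting fixed points $\alpha^-,\alpha^+\in\partial$. The following lemma is well known in negative curvature \cite{otal92}; we check it in our setting.

\begin{lem}\label{same}
If two metrics $g,g_0$ without conjugate points on a compact surface of genus greater than one have the same marked length spectrum, then their quotient flows are time-preserving conjugate.
\end{lem}
\begin{proof}
The two metrics have the same boundary, on which $\Gamma$ acts as a cocompact Fuchsian group. Suppose that $\alpha_ko\to\eta$ and $\alpha_k^{-1}o\to\xi\neq\eta$. Then $\alpha_k^+\to\eta$ and $\alpha_k^-\to\xi$. So an axis of $\alpha_k$ contains a point $z_k$ which converges, along a subsequence, to a point $z$ of a geodesic from $\xi$ to $\eta$. Therefore
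\begin{align*}
\ell(\alpha_k)-d(o,\alpha_ko)&=\big(d(z_k,\alpha_kz_k)-d(o,\alpha_kz_k)\big)+\big(d(z_k,\alpha_k^{-1}o)-d(o,\alpha_k^{-1}o)\big)\\
&\longrightarrow b_\eta(z)+b_\xi(z)=\beta(\xi,\eta).
\end{align*}
Let $\alpha,\omega\in\Gamma$ have four distinct fixed points. Apply this limit to $\alpha^k$, $\omega^k$ and $\alpha^k\omega^k$, and apply Lemma \ref{beta}(2) to $d(o,\alpha^k\omega^ko)=d(\alpha^{-k}o,\omega^ko)$. We obtain
\[ \ell(\alpha^k\omega^k)-\ell(\alpha^k)-\ell(\omega^k)\longrightarrow[\alpha^-,\omega^-,\omega^+,\alpha^+]. \]
Pairs of fixed points are dense in $\partial^2$, so $g$ and $g_0$ have the same cross ratio.

Let $b^0$ and $\beta^0$ be the functions associated with $g_0$, and put $D=\beta-\beta^0$. The equality of cross ratios shows that, for distinct $\xi,\eta,\zeta$, the number
\[ \varphi(\xi)=\tfrac12\big(D(\xi,\eta)+D(\xi,\zeta)-D(\eta,\zeta)\big) \]
does not depend on $\eta$ and $\zeta$. So $\varphi$ is continuous and $D(\xi,\eta)=\varphi(\xi)+\varphi(\eta)$. For $\alpha\in\Gamma$ we have
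\[ \beta(\alpha\xi,\alpha\eta)=\beta(\xi,\eta)-b_\xi(\alpha^{-1}o)-b_\eta(\alpha^{-1}o), \]
and likewise for $g_0$. Hence the function
\[ E(\xi)=\varphi(\alpha\xi)-\varphi(\xi)+b_\xi(\alpha^{-1}o)-b^0_\xi(\alpha^{-1}o) \]
satisfies $E(\xi)+E(\eta)=0$ for all distinct $\xi,\eta$. Using three points we get $E=0$. By \eqref{action}, the homeomorphism $(\xi,\eta,s)\mapsto(\xi,\eta,s+\varphi(\eta))$ intertwines the two actions of $\Gamma$. It also commutes with the flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mls}]
Since $g_0$ is Anosov, it has no conjugate points and the surface has genus greater than one \cite{kli}. By Lemma \ref{triv}, the quotient flow of $g_0$ is its geodesic flow. By Lemma \ref{same}, the quotient flow of $g$ is time-preserving conjugate to this smooth Anosov flow. Theorem \ref{main2} shows that $g$ is Anosov. Finally, two Anosov metrics with the same marked length spectrum on a compact oriented surface are isometric by a diffeomorphism isotopic to the identity \cite{glp}.
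\end{proof}

\end{document}
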